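\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A sublinear range for the Chen ranks formula]
{Resonance, Chen ranks, and the Szemer\'edi--Trotter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of an arrangement of $n$ complex hyperplanes, and let $h_r$ count the $r$-dimensional components of its projective resonance variety. We prove that the Chen ranks of $G$ satisfy
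\[
\theta_k(G)=(k-1)\sum_{r\ge1}h_r\binom{r+k-1}{k}
\qquad\text{for all }k\ge \gamma\, n^{6/7},
\]
where $\gamma$ is an absolute constant. Schenck and Suciu proved the inequality $\ge$ for $k\gg0$, and Aprodu, Farkas, Raicu and Suciu recently proved equality for $k\ge n-1$. Our argument combines a study of centralizers in the linearized Alexander invariant with the Szemer\'edi--Trotter theorem in the complex plane. It also gives a sublinear bound for the regularity of that module.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Resonance varieties}
Let $\A$ be a central arrangement of $n\ge 2$ hyperplanes in $\C^\ell$. The cohomology ring of its complement, over a field $\Bbbk$ of characteristic $0$, is the Orlik--Solomon algebra $A$, a quotient of the exterior algebra $E$ on $n$ generators. The resonance variety $\RR^1(\A)\subset\PP(A_1)$, introduced by Falk \cite{Fa}, consists of those $a$ for which $ab=0$ for some $b\in A_1$ not proportional to $a$. By work of Cohen--Suciu \cite{CS} and Libgober--Yuzvinsky \cite{LY}, it is a disjoint union of linear subspaces of positive dimension. We write $h_r$ for the number of those of dimension $r$.

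\subsection{Chen ranks}
Let $G$ be the fundamental group of the complement. Its Chen ranks $\theta_k(G)$ are the ranks of the lower central series quotients of $G/G''$. For a free group of rank $d$ and $k\ge2$, Chen \cite{Ch} found the value $(k-1)\binom{d+k-2}{k}$. Suciu \cite{Su} conjectured that, in large degree, each resonance component contributes like a free group:
\begin{equation}\label{eq:formula}
\theta_k(G)=(k-1)\sum_{r\ge1}h_r\binom{r+k-1}{k}.
\end{equation}
Schenck and Suciu \cite[Theorem 5.6]{SS} proved that the left side is at least the right side for $k\gg0$. They also identified $\theta_k(G)$ with the Betti number $\dim\Tor^E_{k-1}(A,\Bbbk)_k$, and related the range of validity of \eqref{eq:formula} to the regularity of the linearized Alexander invariant $\B$.

\subsection{The range of the formula}
Cohen and Schenck \cite{CSc} obtained \eqref{eq:formula} for $k\gg0$ when the resonance scheme is reduced. See \cite{AFRS1} for a general version, and \cite{AFRS2} for a gap in their verification of reducedness. Building on \cite{AFPRW}, Aprodu, Farkas, Raicu and Suciu \cite{AFRS2} proved an effective theorem for all Koszul modules with strongly isotropic resonance. In \cite{AFRS3} they showed that every arrangement satisfies this hypothesis. Thus \eqref{eq:formula} is known to hold for all $k\ge\max\{2,n-1\}$.

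The linear bound of \cite{AFRS2} is sharp for Koszul modules in general. We show that it is far from sharp for large arrangements.

\subsection{Outline and results}
Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $\gamma$ such that, for every central arrangement of $n$ complex hyperplanes, formula \eqref{eq:formula} holds for all $k\ge\gamma\,n^{6/7}$.
\end{thm}

\begin{cor}\label{cor:main}
The Castelnuovo--Mumford regularity of $\B$ is $O(n^{6/7})$. For $k\ge\gamma\,n^{6/7}$, the Betti number $\dim\Tor^E_{k-1}(A,\Bbbk)_k$ equals the right side of \eqref{eq:formula}.
\end{cor}

The constant $\gamma$ depends on the constant in the complex Szemer\'edi--Trotter theorem, and we do not estimate it. For small $n$, the bound of \cite{AFRS3} remains the better one.

In \S\ref{sec:cast} we recall the module $\B$ and the separability theorem of \cite{AFRS3}. We use that theorem, but not the effective theorem of \cite{AFRS2}. In \S\ref{sec:states} we reduce Theorem \ref{thm:main} to a statement about the dual of $\B$: every space of functionals can be moved onto a single resonance component by multiplying it by a polynomial of small degree.

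In \S\ref{sec:central} we construct such a polynomial of degree at most $2n$, by enlarging centralizers one step at a time. In \S\ref{sec:incidence} we derive a rank estimate from the Szemer\'edi--Trotter theorem. We use it in \S\ref{sec:proof} to lower the degree to $O(n^{6/7})$. Finally, \S\ref{sec:examples} discusses how much further the range could be extended.

Throughout, $f\lesssim g$ means that $f\le Kg$ for an absolute constant $K$.

\section{The players}\label{sec:cast}

\subsection{Lines and flats}
The objects below depend only on the rank two flats of $\A$. Passing to a generic section, we regard $\A$ as a set of $n$ lines in $\C\PP^2$. A \emph{flat} is an intersection point, identified with the set of lines through it. The flat containing two distinct lines $l,j$ is denoted $lj$. Lines and flats together are called \emph{vertices}, and a line $l$ is \emph{adjacent} to a flat $X$ if $l\in X$.

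The module $\B$ and the resonance components are defined over $\mathbb{Q}$, so we may take $\Bbbk=\R$. Put
\[
V^*=\Bigl\{a\in\R^{\A}:\ \sum_l a_l=0\Bigr\},\qquad S=\Sym(V).
\]
The space $V$ is spanned by the coordinate forms $x_l$. For a set of lines $U$, write $x_U=\sum_{l\in U}x_l$. In particular, each vertex $v$ has a form $x_v$. Let $C_v\subset V$ be the span of $x_v$ and of the $x_w$ with $w$ adjacent to $v$. For a set $T$ of vertices, put $C_T=\sum_{v\in T}C_v$.

Two vectors $a,b\in V^*$ have product zero in $A$ if and only if $a_l\,x_X(b)=b_l\,x_X(a)$ for all flats $X$ and all $l\in X$. A subspace is \emph{isotropic} if all products of its elements vanish. By a \emph{component} we mean the linear subspace $L\subset V^*$ lying over a component of $\RR^1(\A)$. By \cite{LY}, the components are isotropic, have dimension at least $2$, and meet pairwise in $0$. Any isotropic subspace of dimension at least $2$ is resonant, so it lies in a component.

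\subsection{The linearized Alexander invariant}
The graded $S$-module $\B$ is generated in degree $2$ by symbols $[u,v]$, bilinear and alternating in $u,v\in V$. The relations are
\begin{equation}\label{eq:relations}
u[v,w]+v[w,u]+w[u,v]=0,\qquad [x_l,x_X]=0\quad(l\in X).
\end{equation}
This is the presentation in \cite[\S2.2]{SS}. There one does not impose $\sum x_l=0$, but the relations imply that $\sum x_l$ has zero bracket with $V$ and annihilates the module, so the result is the same. The second relation says that $[x_v,C_v]=0$ for each vertex $v$. Papadima and Suciu \cite{PS} proved that
\begin{equation}\label{eq:ps}
\theta_k(G)=\dim\B_k\qquad(k\ge2).
\end{equation}

\subsection{The modules $\B(L)$}
For a subspace $L\subset V^*$, put $S_L=S/L^\perp S=\Sym(L^*)$. If $L$ is a component, let $\B(L)$ be the $S_L$-module generated by symbols $[u,v]$ with $u,v\in L^*$, subject only to the first relation in \eqref{eq:relations}. It is resolved over $S_L$ by a truncated Koszul complex, and
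\[
\dim\B(L)_k=(k-1)\binom{\dim L+k-2}{k}.
\]
Since $L$ is isotropic, restriction to $L$ gives a surjection $\B\to\B(L)$. As in \cite{SS,CSc,AFRS2}, we study the resulting map
\[
\Phi\colon\B\longrightarrow\bigoplus_L\B(L).
\]
Formula \eqref{eq:formula} holds in every degree in which $\Phi$ is bijective.

\begin{thm}[{\cite[Theorem 1.2]{AFRS3}}]\label{thm:sep}
Let $I_2$ be the kernel of the product $\bigwedge^2A_1\to A_2$. Every component $L$ satisfies $(L\wedge A_1)\cap I_2=\bigwedge^2L$.
\end{thm}

Since $\B_2$ is dual to $I_2$, this says that $[L^\perp,V]=[L^\perp,L^\perp]$ in $\B_2$. The next lemma is a graded form of the fact that separable components are reduced \cite{AFRS1}.

\begin{lemma}\label{lem:first}
For each component $L$ and each $k\ge3$,
\[
(\B/L^\perp\B)_k\cong\B(L)_k
\qquad\text{and}\qquad
L^\perp\B_k=(L^\perp)^2\B_{k-1}.
\]
\end{lemma}

\begin{proof}
Let $N=S[L^\perp,V]=S[L^\perp,L^\perp]$. Then $\B(L)=\B/(N+L^\perp\B)$. The first relation in \eqref{eq:relations} gives $V[L^\perp,L^\perp]\subset L^\perp N$ and $L^\perp\B\subset VN$. Hence $L^\perp\B=L^\perp N=VN=N_{\ge3}$. The first assertion follows. For the second, $L^\perp\B_k=L^\perp N_k=(L^\perp)^2\B_{k-1}$.
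\end{proof}

\section{The dual of $\B$}\label{sec:states}

\subsection{States}
A \emph{state} of degree $k$ is a nonzero subspace $F$ of the dual space $\B_k^*$. For $\mu\in S_d$, put
\[
\mu F=\{f(\mu\,\cdot):f\in F\}\subset\B_{k-d}^*.
\]
Define
\[
\ann(F)=\{u\in V:uF=0\},\qquad \Lambda(F)=\ann(F)^\perp\subset V^*.
\]
Since $\B$ is generated in degree $2$, we have $\Lambda(F)=0$ exactly when $k=2$.

A state is \emph{terminal} if $\Lambda(F)$ is zero or lies in a component. The \emph{cost} $c(F)$ is the least degree of a form $\mu$ such that $\mu F$ is a terminal state. It is at most $k-2$, and $c(F)\le\deg\mu+c(\mu F)$ whenever $\mu F\ne0$.

\subsection{Cost bounds regularity}

\begin{prop}\label{prop:reduction}
If every state has cost at most $c$, then $\Phi$ is bijective in all degrees $k\ge2c+7$.
\end{prop}

\begin{proof}
\emph{Step 1: the map $S_q\to\bigoplus_L(S_L)_q$ is onto for $q\ge c+2$.}

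For $e\ge1$ and $p\in(S_L)_e^*\subset S_e^*$, let $F(p)\subset\B_{e+1}^*$ consist of the functionals
\[
s[u,v]\longmapsto \xi(u)\,p(sv)-\xi(v)\,p(su),\qquad \xi\in L.
\]
These are well defined on $\B(L)$, hence on $\B$. They are killed by $L^\perp$, and $\mu F(p)=F(\mu p)$ when $\deg\mu<e$. If $F(p)=0$, then $p=0$. Indeed, given $v$, we can choose $\xi\in L$ and $u\in V$ with $\xi(v)=0$ and $\xi(u)=1$, because $\dim L\ge2$.

If the assertion fails, there are $p_L\in(S_L)_q^*$, not all zero, with $\sum p_L=0$. Then $F=\sum F(p_L)$ is a state of degree $q+1$. Choose $\mu$ of degree at most $c$ with $\mu F$ terminal. This state has degree at least $3$, so it is killed by $L_0^\perp$ for some component $L_0$. For $L\ne L_0$, the space $F(\mu p_L)$ is killed by $L^\perp+L_0^\perp=V$, and hence $\mu p_L=0$. The relation now gives $\mu p_{L_0}=0$. Thus $\mu F=0$, a contradiction.

\smallskip
\emph{Step 2: passing to the reduced support.}

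Let $I=\bigcap_LL^\perp S$. In the exact sequence
\begin{equation}\label{eq:points}
0\to S/I\to\bigoplus_LS_L\to\mathcal{C}\to0,
\end{equation}
the module $\mathcal C$ vanishes in degrees above $c+1$. The generators and relations of $\B$ have degree at most $3$, so $\B\otimes\mathcal C$ and $\Tor_1(\B,\mathcal C)$ vanish in degrees above $c+4$. By Lemma \ref{lem:first}, $\Phi$ induces an isomorphism
\[
(\B/I\B)_k\cong\bigoplus_L\B(L)_k\qquad(k\ge c+5).
\]
It remains to show that $(I\B)_k=0$ for $k\ge2c+7$.

\smallskip
\emph{Step 3: generators of $I$.}

Let $L$ be a component or zero, and let $I'$ be the ideal of the union of the components different from $L$. Consider the analogue of \eqref{eq:points} for $I'$. Its cokernel $\mathcal C'$ again vanishes above degree $c+1$. The Koszul resolution of $S_L$ shows that $\Tor_2(\mathcal C',S_L)$ vanishes above degree $c+3$. It also shows that $\Tor_1(S_{L'},S_L)$ is concentrated in degree $1$ when $L\cap L'=0$. Hence
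\[
\Tor_1(S/I',S_L)=(I'\cap L^\perp S)/L^\perp I'
\]
vanishes in degrees at least $q:=c+4$. For $L=0$, this says that $I$ is generated in degrees less than $q$. For a component $L$, it says that $I_q=L^\perp I'_{q-1}$.

\smallskip
\emph{Step 4: $I$ annihilates $\B$ in high degree.}

Let $k\ge2c+7$, and suppose that $(I\B)_k=I_q\B_{k-q}$ is nonzero. Then $F=I_q\B_k^*$ is a state of degree $k-q\ge c+3$. Choose $\mu$ of degree at most $c$ with $\mu F$ terminal, and let $m\ge3$ be the degree of $\mu F$. For some component $L$ we have
\[
\mu I_q\B_m\ne0,\qquad \mu I_qL^\perp\B_{m-1}=0.
\]
But Step 3 and Lemma \ref{lem:first} give
\[
\mu I_q\B_m=\mu I'_{q-1}L^\perp\B_m=\mu I'_{q-1}(L^\perp)^2\B_{m-1}=\mu I_qL^\perp\B_{m-1},
\]
a contradiction.
\end{proof}

\section{Centralizers}\label{sec:central}

\subsection{Commutation rules}
Let $F$ be a state. A vertex $v$ is \emph{visible} in $F$ if $x_vF\neq0$, and \emph{invisible} otherwise. Two elements $u,v\in V$ \emph{commute} in $F$ if $F$ vanishes on $S[u,v]$. This defines \emph{abelian} subspaces and \emph{central} elements of $V$. Let $Y(F)\subset V^*$ be the annihilator of the space of central elements.

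Invisibility and commutation persist when $F$ is replaced by $\mu F\ne0$. Thus $\Lambda$ and $Y$ can only shrink.

\begin{lemma}\label{lem:rules}
Let $F$ be a state, let $v\in V$, and let $w$ be a vertex.
\begin{enumerate}
\item Central elements lie in $\ann(F)$. Hence $\Lambda(F)\subset Y(F)$.
\item If $u$ and $u'$ commute with $v$ in $F$, then they commute with each other in $vF$. In particular, $C_w$ is abelian in $x_wF$.
\item If $u\in\ann(F)$ commutes with $v$ in $F$, then $u$ is central in $vF$.
\item If $C$ is abelian in $F$ and $x_w\in C$, then $C+C_w$ is abelian in $x_wF$.
\item If $C$ commutes with $v$ in $F$ and $x_w\in C$, then $C+C_w$ commutes with $v$ in $x_wF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1)--(3) follow from the identity $v[u,u']+u[u',v]+u'[v,u]=0$. Parts (4) and (5) follow from (2), applied to elements commuting with $x_w$.
\end{proof}

\subsection{Recognizing terminal states}
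The next proof adapts the Cartan matrix argument of Libgober and Yuzvinsky \cite{LY}.

\begin{lemma}\label{lem:closed}
Let $T$ be a nonempty set of vertices visible in $F$. Suppose that every visible vertex adjacent to $T$ belongs to $T$, and that $C_T\ne V$. Then $F$ is terminal.
\end{lemma}

\begin{proof}
Let $\A_0$ be the set of lines in $T$. It is nonempty, since a visible flat contains a visible line. Let $N$ and $\XX$ be the sets of lines and of flats, respectively, which are adjacent to $T$ but not in $T$. The space
\[
W=\{a\in V^*:\ a_l=0\text{ for }l\in N,\ \ x_X(a)=0\text{ for }X\in\XX\}
\]
contains both $\Lambda(F)$ and $C_T^\perp$. We show that $W$ is isotropic, of dimension at least $2$.

Let $\Gamma$ be the incidence matrix of $\XX$ with $\A\setminus N$, and put $Q=\Gamma^{\top}\Gamma-\one\one^{\top}$. Then $W\subset\ker Q$. The off-diagonal entry $Q_{ll'}$ is $0$ if $ll'\in\XX$, and $-1$ otherwise. Split $Q$ into indecomposable diagonal blocks. A line of $\A_0$ meets each line outside $\A_0\cup N$ in a flat of $\XX$, so $\A_0$ is a union of blocks. Some vector of $\Lambda(F)$ is nonzero on $\A_0$, whereas the nonzero space $C_T^\perp$ vanishes on $\A_0$. Thus $\dim W\ge2$, and at least two blocks are singular.

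Let $y,z$ be nonzero null vectors supported on different blocks, and write $|y|,|z|$ for their coordinatewise absolute values. The off-diagonal entries of $Q$ are nonpositive, so $|y|^{\top}Q|y|\le y^{\top}Qy=0$, and likewise for $z$. The vector
\[
u=|y|/\|y\|_1-|z|/\|z\|_1
\]
has coordinate sum zero. Hence $\|\Gamma u\|^2=u^{\top}Qu\le0$. It follows that $Qu=0$, and so $Q|y|=0$. Since the block is indecomposable, $y$ has no zero coordinate in it. Therefore each block has nullity at most $1$.

Now take $a,b\in W$ and a flat $X$. If $X\in\XX$, then $x_X(a)=x_X(b)=0$. Otherwise $X\setminus N$ lies in one block, so the restrictions of $a$ and $b$ to $X$ are linearly dependent. In both cases $a_lx_X(b)=b_lx_X(a)$ for all $l\in X$.
\end{proof}

\subsection{Enlarging a centralizer}

\begin{lemma}\label{lem:grow}
Let $v$ be a vertex visible in $F$. Let $C\subset V$ be a subspace which commutes with $x_v$ in $F$, and which is spanned by forms of vertices and elements of $\ann(F)$. Then there are an integer $p\ge0$, a subspace $Z\subset C^\perp$ with $\dim Z\le\dim C^\perp-p$, and a state $F'=\mu F$ with $\deg\mu=p+1$, such that either $F'$ is terminal, or
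\[
\Lambda(F')\subset\Lambda(F)\cap Z\qquad\text{and}\qquad Y(F')\subset\Lambda(F)+Z.
\]
\end{lemma}

\begin{proof}
Start with $F_1=F$. As long as there is a vertex $w$ with
\[
x_w\in C,\qquad x_wx_vF_1\ne0,\qquad C_w\not\subset C,
\]
replace $(F_1,C)$ by $(x_wF_1,\,C+C_w)$. By Lemma \ref{lem:rules}(5), $C$ continues to commute with $x_v$ in $F_1$. Suppose the process stops after $p$ steps. Put $F'=x_vF_1$, which is nonzero, and $Z=C^\perp$. We have $C\ne V$, since otherwise $x_v$ would be central in $F_1$ and would annihilate it.

Let $T$ be the set of vertices $w$ which are visible in $F'$ and have $x_w\in C$. Since the process has stopped, $C_T\subset C$. If $T$ is nonempty, it therefore satisfies the hypotheses of Lemma \ref{lem:closed}, and $F'$ is terminal.

If $T$ is empty, then $C\subset\ann(F')$, which gives the first inclusion. By Lemma \ref{lem:rules}(3), applied to $F_1$, every element of $C\cap\ann(F)$ is central in $F'$. This gives the second.
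\end{proof}

From now on, $P$ denotes a flat or the empty set. For a subspace $W\subset\R^\A$, let $\dim_PW$ be the dimension of its projection to $\R^{\A\setminus P}$. If $j$ is a line not in $P$, then
\begin{equation}\label{eq:inject}
C_j^\perp\longrightarrow\R^{\A\setminus P}\quad\text{is injective}.
\end{equation}
Indeed, for $l\in P$ the form $x_{lj}$ vanishes on $C_j^\perp$, and $l$ is the only line of $P$ in the flat $lj$.

\begin{cor}\label{cor:finish}
Let $F$ be a state.
\begin{enumerate}
\item $c(F)\le\dim\Lambda(F)+\dim Y(F)$. In particular, $c(F)\le2n$.
\item $c(F)\le5\dim_PY(F)+4$.
\item Let $C$ be abelian in $F$, spanned by forms of vertices, and of codimension $d$. Then there is a state $\mu F$ with $\deg\mu\le d+1$ which is terminal or has $\dim\Lambda(\mu F)\le d$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We use induction on the right side. If $F$ is not terminal, choose a visible line $v$ and apply Lemma \ref{lem:grow} with $C=Y(F)^\perp+C_v$. Since $x_v$ is not central, $p+1\le\dim Y(F)-\dim Z$. If $F'$ is terminal, we are done. Otherwise
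\begin{align*}
\dim\Lambda(F')+\dim Y(F')&\le\dim\Lambda(F)+\dim Z\\
&\le\dim\Lambda(F)+\dim Y(F)-(p+1),
\end{align*}
and induction applies.

(2) Put $d=\dim_PY(F)$. If $|P|\le2$, use (1). Otherwise, the vectors of $V^*$ supported on $P$ form an isotropic space of dimension at least $2$. A nonterminal state therefore has a visible line $v\notin P$. For $C=Y(F)^\perp+C_v$, we have $\dim C^\perp\le d$ by \eqref{eq:inject}.

Lemma \ref{lem:grow} now leads, in degree at most $d+1$, to a terminal state or to one with $\dim\Lambda\le d$. Repeating this step once leads to a terminal state or to one with $\dim\Lambda\le d$ and $\dim Y\le2d$. Conclude by (1).

(3) If no vertex $v$ with $x_v\in C$ is visible, then $\Lambda(F)\subset C^\perp$. Otherwise apply Lemma \ref{lem:grow} to such a vertex.
\end{proof}

\section{Incidence bounds}\label{sec:incidence}

\subsection{Simple intersections}
The fact that $\A$ lies in the complex plane enters through the following theorem.

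\begin{thm}[T\'oth \cite{To}, Zahl \cite{Za}]\label{thm:ST}
The number of incidences between $p$ points and $m$ lines in $\C\PP^2$ is $\lesssim(pm)^{2/3}+p+m$. Consequently, for $\kappa\ge2$, the number of points lying on at least $\kappa$ of $m$ given lines is $\lesssim m^2/\kappa^3+m/\kappa$. The dual statement also holds.
\end{thm}

Let $J$ be a set of $s\ge2$ lines. At most one flat contains more than $3s/4$ of them. Call it $P(J)$, and put $P(J)=\emptyset$ if there is none. A flat $X$ is \emph{$J$-simple} if it contains exactly one line $j$ of $J$, where we also require $j\in P(J)$ when $P(J)\neq\emptyset$. In that case, put $X^\circ=X\setminus\{j\}$. This set is disjoint from $J\cup P(J)$.

\begin{lemma}\label{lem:simple}
All but $O(s)$ of the lines outside $J\cup P(J)$ lie on at least $s/8$ flats which are $J$-simple.
\end{lemma}

\begin{proof}
Suppose first that $P=P(J)$ is nonempty. A line outside $J\cup P$ meets the lines of $J\cap P$ in more than $3s/4$ distinct flats. Fewer than $s/4$ of these contain a line of $J\setminus P$. So there are no exceptions.

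Now suppose that $\kappa_X:=|X\cap J|\le3s/4$ for all flats $X$. Fix a small $\varepsilon>0$, and call $X$ \emph{heavy} if $\kappa_X\ge\max\{2,\varepsilon s\}$. Counting pairs of lines in $J$ shows that there are at most $2\varepsilon^{-2}$ heavy flats. Thus $O(\varepsilon^{-4})$ lines lie on two heavy flats.

Let $e$ be the number of remaining exceptional lines. Each such line $l$ satisfies $\sum_{X\ni l}\kappa_X=s$. The flats with $\kappa_X=1$ contribute less than $s/8$ to this sum, and a heavy flat contributes at most $3s/4$. So the flats with $2\le\kappa_X<\varepsilon s$ contribute at least $s/8$.

Let $\kappa$ run over the powers of $2$ in $[2,\varepsilon s)$, and let $p_\kappa\lesssim s^2/\kappa^3+s/\kappa$ count the flats with $\kappa\le\kappa_X<2\kappa$. By Theorem \ref{thm:ST},
\[
se\lesssim\sum_\kappa\kappa\bigl(p_\kappa^{2/3}e^{2/3}+p_\kappa+e\bigr)\lesssim s^{4/3}e^{2/3}+s^2+\varepsilon se,
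\]
with constants independent of $\varepsilon$. Taking for $\varepsilon$ a small absolute constant gives $e\lesssim s$.
\end{proof}

\subsection{A rank estimate}
Assume that $s\ge32$, and fix $M$ with $2\le M\le\sqrt n$. Call a flat \emph{good} if it is $J$-simple and contains at most $M$ lines. Put $P=P(J)$ and
\[
\delta(s,M)=s+\frac{nM}{s}+\frac{n^4}{M^6s^3}.
\]
Given a subspace $W\subset V^*$, let $\pi$ be the orthogonal projection of $\R^{\A\setminus(J\cup P)}$ onto the image of $W$ in that space. Write $\one_U$ for the indicator vector of a set $U$.

The next lemma is a version, with an error term, of the rank bound for design matrices of Barak, Dvir, Wigderson and Yehudayoff \cite{BDWY}. Like that bound, it comes from comparing the diagonal and off-diagonal parts of a Gram matrix.

\begin{lemma}\label{lem:trace}
We have
\begin{equation}\label{eq:trace}
\dim_PW\lesssim\delta(s,M)+\frac1s\sum_{X\text{ good}}\|\pi\one_{X^\circ}\|^2.
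\end{equation}
Moreover, let $U_1,U_2,\dots$ be disjoint subsets of $\A\setminus(J\cup P)$, each of size at most $M$. If the restrictions of the forms $x_{U_i}$ to $W$ span a space of dimension at most $\rho$, then
\begin{equation}\label{eq:bessel}
\sum_i\|\pi\one_{U_i}\|^2\le M\rho.
\end{equation}
\end{lemma}

\begin{proof}
There are $O(n^2/M^3)$ flats with more than $M$ lines. The number of lines lying on at least $s/16$ of them is
\[
\lesssim\frac{n^4}{M^6s^3}+\frac{n^2}{M^3s}\lesssim\delta(s,M),
\]
since the second term is the geometric mean of the first and $s$. By Lemma \ref{lem:simple}, all but $e\lesssim\delta(s,M)$ lines outside $J\cup P$ lie on at least $s/16$ good flats.

Write $\sum_{X\text{ good}}\one_{X^\circ}\one_{X^\circ}^{\top}=\Delta+N$, where $\Delta$ is the diagonal part. Two lines lie on only one flat, so the entries of $N$ are $0$ or $1$. At most $nsM$ of them are nonzero. Put $d=\tr\pi$. The diagonal entries of $\pi$ lie in $[0,1]$, so $\tr(\pi\Delta)\ge s(d-e)/16$. By the Cauchy--Schwarz inequality, $|\tr(\pi N)|\le\sqrt{dnsM}$. Hence
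\[
\frac{s(d-e)}{16}\le\sum_{X\text{ good}}\|\pi\one_{X^\circ}\|^2+\sqrt{dnsM}.
\]
Since $\dim_PW\le d+s$, this proves \eqref{eq:trace}.

For \eqref{eq:bessel}, let $\pi'$ be the orthogonal projection onto the span of the vectors $\pi\one_{U_i}$. It has rank at most $\rho$, and $\pi'\one_{U_i}=\pi\one_{U_i}$. The operator $\sum_i\one_{U_i}\one_{U_i}^{\top}$ has norm at most $M$, so the sum in question is at most $M\tr\pi'$.
\end{proof}

\section{A sublinear bound for the cost}\label{sec:proof}

\subsection{Parameters}
Assume that $n$ is large, and put $t=\lceil n^{1/21}\rceil$. We will show that $c(F)\lesssim t^{18}$. We need four values of $\delta$:
\begin{equation}\label{eq:values}
\delta(t^{12},t^6),\ \delta(t^{15},t^4)\lesssim t^{15},
\qquad
\delta(t^{16},t^3),\ \delta(t^{18},t^2)\lesssim t^{18}.
\end{equation}

To \emph{multiply} by $\mu$ means to replace the current state $F$ by $\mu F$. We do this only when $\mu F\ne0$.

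To \emph{select} $s$ lines from a set $U$ means to multiply successively by $x_l$, for distinct lines $l\in U$, each visible at the moment it is chosen. Either we obtain $s$ lines, or the selection \emph{fails}. In the latter case, after fewer than $s$ multiplications, we reach a state in which fewer than $s$ lines of $U$ are visible.

\begin{lemma}\label{lem:cluster}
Let $J$ be a set of $t^{12}$ lines, and $P=P(J)$. Then $\dim_PC_J^\perp\lesssim t^{15}$. If the lines of $J$ are not concurrent, then $\dim C_J^\perp\lesssim t^{15}$. If they are concurrent, then $\dim(C_J+C_P)^\perp\lesssim t^{15}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:trace} with $W=C_J^\perp$ and $M=t^6$. The sum is zero, because each $x_{X^\circ}=x_X-x_j$ lies in $C_J$. The second assertion follows from \eqref{eq:inject}. The third holds because $C_P^\perp$ vanishes on $P$.
\end{proof}

\subsection{States with small $\Lambda$}

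\begin{lemma}\label{lem:few}
If at most $r$ lines are visible in $F$, then $c(F)\lesssim r+n/r$.
\end{lemma}

\begin{proof}
We may assume that $F$ is not terminal. Let $J$ be the set of visible lines. Its size $s$ is at least $2$, since $\sum x_l=0$. Put $P=P(J)$, and let $Ks$ bound the number of exceptions in Lemma \ref{lem:simple}.

If at most $(K+9)r$ lines outside $P$ have noncentral forms, then $\dim_PY(F)\lesssim r$, and Corollary \ref{cor:finish}(2) applies.

Otherwise, at least $8r$ noncentral lines outside $J\cup P$ lie on at least $s/8$ simple flats each. So for some $j\in J$, at least $r$ of these lines $l$ have the property that $X=lj$ is $J$-simple. For such an $l$, all lines of $X^\circ$ are invisible. Hence $x_XF=x_jF$. Also, $x_l$ lies in $\ann(F)$ and commutes with $x_X$. By Lemma \ref{lem:rules}(3), $x_l$ is central in $x_jF$.

Thus multiplication by $x_j$ makes at least $r$ further lines central. This can happen at most $n/r$ times.
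\end{proof}

\begin{prop}\label{prop:small}
If $\dim_P\Lambda(F)\lesssim t^{15}$ for some $P$, then $c(F)\lesssim t^{18}$.
\end{prop}

\begin{proof}
We begin with an observation. Suppose that selecting a set $J$ of $s$ lines leads from a state $F_0$ to a state $F_1$. Suppose also that for each $j\in J$ the forms $x_{X^\circ}$, with $X\ni j$ good, span a space of dimension at most $\rho$ on $\Lambda(F_0)$. These forms lie in $C_j$. By Lemma \ref{lem:rules}(3), any combination of them that vanishes on $\Lambda(F_0)$ is central in $x_jF_0$, hence in $F_1$. So they span a space of dimension at most $\rho$ on $Y(F_1)$ as well. Applying \eqref{eq:bessel} for each $j$, and then \eqref{eq:trace}, we obtain
\begin{equation}\label{eq:ambient}
\dim_{P(J)}Y(F_1)\lesssim\delta(s,M)+M\rho.
\end{equation}

First select $t^{16}$ lines from $P$. If this succeeds, then $P(J)=P$, and the sets $X^\circ$ avoid $P$. So we may take $\rho\lesssim t^{15}$ and $M=t^3$ in \eqref{eq:ambient}. The right side is $O(t^{18})$, and Corollary \ref{cor:finish}(2) finishes the proof.

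If the selection fails, the new state has $\dim\Lambda\lesssim t^{16}$. Now select $t^{18}$ lines from $\A$. If this succeeds, use \eqref{eq:ambient} with $\rho\lesssim t^{16}$ and $M=t^2$, and conclude as before. If it fails, apply Lemma \ref{lem:few} with $r=t^{18}$.
\end{proof}

\subsection{Making $\Lambda$ small}

\begin{prop}\label{prop:shrink}
For every state $F$ there is a state $\mu F$, with $\deg\mu\lesssim t^{18}$, which is terminal or satisfies $\dim_P\Lambda(\mu F)\lesssim t^{15}$ for some $P$.
\end{prop}

\begin{proof}
Throughout, $F$ denotes the current state.

\smallskip
\emph{Step 1: constructing a set $J$.}

Start with $J=\emptyset$, and repeat the following while $|J|<t^{15}$.

If all visible lines lie in $J$, then $\dim\Lambda(F)<t^{15}$, and we are done. Otherwise choose a visible line $j\notin J$, multiply by $x_j$, and put $T=\{j\}$. Now look for a flat $X$ containing a line of $T$, and a line $l\in X\setminus(J\cup T)$, such that $x_Xx_lF\ne0$. If they exist, multiply by $x_Xx_l$, add $X$ and $l$ to $T$, and look again. By Lemma \ref{lem:rules}(2) and (4), $C_T$ is abelian in the current state at every stage.

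Suppose that $T$ acquires $t^{12}$ lines. If these are concurrent, then their common flat belongs to $T$. So $C_T$ has codimension $O(t^{15})$ by Lemma \ref{lem:cluster}, and Corollary \ref{cor:finish}(3) finishes the proof. If instead $T$ stops growing earlier, add its lines to $J$.

We may therefore assume that, after multiplying by a form of degree $O(t^{15})$, we have a set $J$ with $t^{15}\le|J|\le2t^{15}$ and the following properties:
\begin{itemize}
\item[(a)] $C_j$ is abelian in $F$ for each $j\in J$;
\item[(b)] $x_Xx_lF=0$ whenever $X$ contains a line of $J$ and $l\in X\setminus J$.
\end{itemize}
Both persist under further multiplication. We fix this $J$, put $P=P(J)$, and define good flats using $M=t^4$. Call a good flat $X$ \emph{thin} if exactly one line of $X^\circ$ is visible in the current state.

\smallskip
\emph{Step 2: two moves.}

We perform the following moves for as long as either is available.

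\begin{itemize}
\item[(I)] Suppose $l\notin J$ is a visible line, and the forms $x_X$, with $X\ni l$ good, span a space of dimension at least $t^3$ on $\Lambda(F)$. Multiply by $x_l$.
\item[(II)] Suppose some $j\in J$ lies on at least $t^{15}$ thin flats $X_i$. Let $l_i$ be the visible line in $X_i^\circ$. Select $2t^{12}$ lines from among the $l_i$.
\end{itemize}

By (b), move (I) lowers $\dim\Lambda(F)$ by at least $t^3$. So it occurs at most $t^{18}$ times. A failed selection in (II) uses fewer than $2t^{12}$ multiplications, and makes at least $t^{15}/2$ visible lines invisible. So it occurs at most $2t^6$ times. Together these moves use degree $O(t^{18})$.

It remains to treat two cases: a selection in (II) succeeds, or no move is available.

\smallskip
\emph{Step 3: a selection in} (II) \emph{succeeds.}

Let $F_0$ be the state just before this move. Let $H$ be the union of the sets $X_i^\circ\setminus\{l_i\}$ over the selected indices $i$. These sets are disjoint, $|H|\le2t^{16}$, and all lines of $H$ are invisible in $F_0$.

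Go through the lines $h\in H$ in turn. If $C_h$ does not annihilate the current state, then some flat $X\ni h$ is visible, and we multiply by $x_X$. Let $\nu$ be the product of the forms used in this way. The resulting state is
\[
F_1=\Bigl(\prod_{i\text{ selected}}x_{l_i}\Bigr)\,\nu F_0.
\]
For each $h\in H$, either $C_h\subset\ann(F_1)$, or $x_h$ is central in $\nu F_0$ by Lemma \ref{lem:rules}(3).

If the first alternative holds for at least $t^{12}$ lines $h$, then Lemma \ref{lem:cluster} gives $\dim_{P'}\Lambda(F_1)\lesssim t^{15}$ for some $P'$, and we are done.

Otherwise, there are at least $t^{12}$ selected indices $i$ for which every line $h$ of $X_i^\circ\setminus\{l_i\}$ is central in $\nu F_0$. Let $C$ be the span of $C_j$ and these central forms $x_h$. By (a), $C$ is abelian in $\nu F_0$. For each of the indices in question, it contains
\[
x_{l_i}=x_{X_i}-x_j-\sum_{h\in X_i^\circ\setminus\{l_i\}}x_h.
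\]
By Lemma \ref{lem:rules}(4), the space $C+\sum_iC_{l_i}$, summed over these indices, is abelian in $F_1$. The lines $l_i$ meet $j$ in distinct flats, so $j$ and any two of them are not concurrent. By Lemma \ref{lem:cluster}, this abelian space has codimension $O(t^{15})$. Corollary \ref{cor:finish}(3) again finishes the proof.

\smallskip
\emph{Step 4: no move is available.}

Apply Lemma \ref{lem:trace} to
\[
W=\{a\in\Lambda(F):a_j=0\text{ for all }j\in J\}.
\]
Note that $\pi\one_{\{l\}}=0$ when $l$ is invisible. Let $X$ be a good flat, and let $m$ be the number of visible lines in $X^\circ$.

If $m=0$, then $\pi\one_{X^\circ}=0$. If $m=1$, then $\|\pi\one_{X^\circ}\|^2\le1$, and there are at most $|J|\,t^{15}$ such flats because (II) is unavailable. If $m\ge2$, then
\[
(m-1)\,\pi\one_{X^\circ}=\sum_{l\in X^\circ\text{ visible}}\pi\one_{X^\circ\setminus\{l\}},
\]
and the Cauchy--Schwarz inequality gives
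\[
\|\pi\one_{X^\circ}\|^2\le2\sum_{l\in X^\circ\text{ visible}}\|\pi\one_{X^\circ\setminus\{l\}}\|^2.
\]

Now fix a visible line $l\notin J\cup P$. The sets $X^\circ\setminus\{l\}$, with $X\ni l$ good, are disjoint. On $W$, the corresponding forms are $x_X-x_l$. Since (I) is unavailable, they span a space of dimension at most $t^3$. By \eqref{eq:bessel},
\[
\sum_{X\ni l\text{ good}}\|\pi\one_{X^\circ\setminus\{l\}}\|^2\le t^4\cdot t^3.
\]
Summing over $l$, we find
\[
\sum_{X\text{ good}}\|\pi\one_{X^\circ}\|^2\le|J|\,t^{15}+2nt^7\lesssim|J|\,t^{15}.
\]
By \eqref{eq:trace} and \eqref{eq:values}, $\dim_PW\lesssim t^{15}$. Finally, $\dim_P\Lambda(F)\le\dim_PW+|J|\lesssim t^{15}$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
For large $n$, Propositions \ref{prop:shrink} and \ref{prop:small} show that every state has cost $\lesssim t^{18}\lesssim n^{6/7}$. For bounded $n$, the same follows from Corollary \ref{cor:finish}(1). By Proposition \ref{prop:reduction}, $\Phi$ is bijective in all degrees $k\ge k_0$, for some $k_0\lesssim n^{6/7}$. Together with \eqref{eq:ps}, this proves the theorem.

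Each $\B(L)$ has a linear resolution and is generated in degree $2$. Hence $\B_{\ge k_0}\cong\bigoplus_L\B(L)_{\ge k_0}$ is $k_0$-regular. The quotient $\B/\B_{\ge k_0}$ lives in degrees below $k_0$, so $\B$ is $k_0$-regular too. The assertion about Betti numbers follows from the equality $\theta_k(G)=\dim\Tor^E_{k-1}(A,\Bbbk)_k$ of \cite[Corollary 3.3]{SS}.
\end{proof}

\section{Discussion and examples}\label{sec:examples}

\subsection{Small degrees}
For the $\mathrm{Ceva}(3)$ arrangement, formula \eqref{eq:formula} fails at $k=4$ and holds for $k\ge5$; see \cite[Example 6.3]{SS}. We know of no complex arrangement for which it fails at some $k\ge5$. We do not expect the exponent $6/7$ to be optimal, and we leave open whether there is a threshold independent of $n$.

\subsection{Matroids}
The module $\B$ and the resonance variety can be defined for any simple matroid, and Suciu has conjectured that the analogue of \eqref{eq:formula} holds in large degree \cite[Conjecture 4.14]{Su2}. The next example shows that an exponent below $1/2$ cannot be reached by an argument valid for all matroids.

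\begin{example}
Take all $n=q^2+q+1$ lines of the projective plane over $\mathbb{F}_q$, with $q$ large. Write $f_k(d)=(k-1)\binom{d+k-2}{k}$, and put $N=n-1$. There are at most $nq$ independent relations $[x_l,x_X]=0$. Hence
\[
f_k(N)-nq\binom{N+k-3}{k-2}\le\dim\B_k\le f_k(N).
\]
The subtracted term is at most $\frac{nqk}{N(N-1)}f_k(N)$. So for $k=\lfloor q/3\rfloor$, the dimensions of $\B_k$ and $\B_{k+1}$ are within a factor $2$ of $f_k(N)$ and $f_{k+1}(N)$. Since
\[
\frac{f_{k+1}(d)}{f_k(d)}=\frac{k(d+k-1)}{k^2-1},
\]
it follows that $\dim\B_{k+1}/\dim\B_k\ge q$.

On the other hand, each component $L$ comes from a multinet with $\dim L+1$ classes, all of which meet at every base point. (See \cite[\S2]{FY}, which applies to matroids.) Thus $\dim L\le q$. The right side of \eqref{eq:formula} therefore grows by a bounded factor from $k$ to $k+1$. Consequently, the formula fails in one of these two degrees, both of which are asymptotic to $\sqrt n/3$.
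\end{example}

\end{document}
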